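\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\d{\,{\rm d}}
\def\e{{\rm e}}
\def\1{\mathbf 1}
\def\Id{\mathrm{Id}}
\def\f{\mathbf f}
\def\g{\mathbf g}
\def\F{\mathbf F}
\def\T{\mathrm T}
\def\Ai{\mathrm{Ai}}
\def\erf{\mathop{\rm erf}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\pa{\partial}
\def\la{\lambda}
\def\QED{\hfill{\bf Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Riemann--Hilbert approach to a continuum of times;\\[2pt] the persistence of the Airy$_1$ process at every level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
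We compute the probability that the Airy$_1$ process stays below a level $c$ for a time $L$, for all real $c$ and all $L>0$. It is the determinant of an integrable kernel with a $2\times2$ Riemann--Hilbert problem, and we reduce it to a convergent series built from the roots of the cubics $y^3+6cy=6\pi n$. This gives the persistence exponent, the multiplicative constant and the exact order of the first correction. The exponent was previously established only for $c\ge3/2$. We prove that it is real analytic on the whole line, which confirms the continuation proposed by Ferrari and Liu.

\tableofcontents

\section{Introduction and description of results}

The Airy processes describe the fluctuations of growing interfaces in the Kardar--Parisi--Zhang class. A droplet leads to the Airy$_2$ process, and a flat substrate to the Airy$_1$ process $\mathcal A_1$ \cite{Sa,BFPS}. The latter is stationary and continuous, and $\mathbb P(\mathcal A_1(0)\le c)=F_1(2c)$, where $F_1$ is the GOE Tracy--Widom law. The multi--time distributions of such processes are Fredholm determinants of matrix kernels. For the Airy$_2$ and Pearcey processes, Bertola and Cafasso \cite{BC} used a Fourier transform to make these kernels integrable in the sense of Its, Izergin, Korepin and Slavnov \cite{IIKS}. They proposed the resulting Riemann--Hilbert (RH) problem as a tool for asymptotic questions. Its size grows with the number of times.

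We consider an asymptotic question in which the times fill an interval, namely the behaviour for large $L$ of
\begin{equation}
P(c,L):=\mathbb P\big(\mathcal A_1(t)\le c\ \text{ for all }t\in[0,L]\big).
\end{equation}
Its rate of decay is the \emph{persistence exponent}. Such exponents are known exactly for few non--Markovian processes \cite{BMS}. Takeuchi and Sano \cite{TS} measured this one in liquid crystal experiments, with the threshold at the mean height, which corresponds to $c\approx-0.6033$. Ferrari and Frings \cite{FF} estimated it numerically from a determinantal formula of Quastel and Remenik \cite{QR}. Ferrari and Liu \cite{FL} then proved that for $c\ge 3/2$ the exponent is
\begin{equation}\label{FLseries}
-2\sum_{m\ge1}m^{-5/3}\Ai'(2m^{2/3}c).
\end{equation}
In that range the level is rarely exceeded and the determinant can be expanded in traces; see also \cite{CP} for the regime $c\to\infty$. The series (\ref{FLseries}) is not analytic at $c=0$. Ferrari and Liu constructed the analytic continuation of its restriction to $c>0$, and gave numerical evidence that this is the exponent at negative levels too. Prolhac \cite{Pr} pointed out the appearance of the same function in the large deviations of the periodic exclusion process. To our knowledge the exponent has not been established at any level below $3/2$, which leaves out the typical values of the process.

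We solve the problem at every level. Let $y_n$ be the positive root of $y^3+6cy=6\pi n$. We will prove (Theorem \ref{main} and Corollary \ref{asy}) that for all $c\in\R$
\begin{equation}
P(c,L)=C(c)\,\e^{-\kappa(c)L}\Big(1+b(c)\,\e^{-6\pi L/y_1}\big(1+o(1)\big)\Big),\qquad L\to\infty,
\end{equation}
where $C(c)$ and $b(c)$ are explicit and positive, and
\begin{equation}\label{kappa}
\kappa(c):=\lim_{N\to\infty}\left(\frac{y_N^5}{10\pi}+\frac{c\,y_N^3}{3\pi}+\frac{y_N^2}2-\sum_{n=1}^Ny_n^2\right).
\end{equation}
The function $\kappa$ is real analytic on $\R$ and equals (\ref{FLseries}) for $c>0$. These asymptotics are the first two terms of an identity valid for every $L>0$,
$$P(c,L)=C(c)\,\e^{-\kappa(c)L}\det(\Id+D),$$
in which $D$ is an explicit matrix indexed by the roots $y_n$.

We start, as in \cite{BC}, by passing to an integrable kernel. Although there is a continuum of times, its RH problem has size two. The kernel resembles a truncated Wiener--Hopf operator with symbol $1-E$, where $E=\e^{k^3/3-2ck}$ and $k=\sqrt\la$. The difficulty at low levels is that more and more zeros of the symbol cross the contour and land on the cut of $\sqrt\la$. We overcome it by showing that the symmetry $E(-k)=1/E(k)$ removes the cut altogether. Only poles remain. They form two families, which stay separated by a vertical strip for every real $c$.

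The opening of lenses is that of Deift and Zhou \cite{DZ}, in the form used for generalized sine kernels in \cite{KKMST,Sl}. The final identity is of Geronimo--Case--Borodin--Okounkov type \cite{GC,BO}, and its two families of roots recall the formulas for the periodic exclusion process in \cite{BL}. We treat only persistence \emph{below} a level. The method says nothing about persistence above a level.

\section{The Airy$_1$ kernel}

Define the kernels
\begin{align*}
Q_s(x,y)&:=\e^{2s^3/3+s(x+y+2c)}\Ai(x+y+2c+s^2),\\
\Lambda(x,y)&:=\frac{\e^{-(x-y)^2/4L}-\e^{-(x+y)^2/4L}}{\sqrt{4\pi L}}\,\chi_{x<0}\,\chi_{y<0}.
\end{align*}
Our one probabilistic input is the continuum statistics formula of \cite[Theorem 4]{QR}, which also underlies \cite{FF,FL}. For a constant barrier, after a shift of the variables by $c$, it reads
\begin{equation}\label{QRf}
P(c,L)=\det(\Id-K)_{L^2(\R)},\qquad K:=Q_0-\Lambda Q_{-L}.
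\end{equation}
The kernel $K$ is trace class after a conjugation. All determinants in this paper may be read as Fredholm series.

Throughout, $k=\sqrt\la$ is the principal branch, and
\begin{gather}
\theta:=\frac{k^3}6-ck,\qquad E:=\e^{2\theta},\qquad q:=k\,\e^{L\la},\qquad \omega:=\frac E{2q},\nonumber\\
\Phi(\la;s):=\frac1{\sqrt{\pi s}}+k\,\e^{s\la}\big(1+\erf(k\sqrt s)\big),\qquad\Phi(\la):=\Phi(\la;L).\label{Phi}
\end{gather}
For real $c$ we have
\begin{equation}\label{absE}
\log|E|=\re k\cdot\Big(\tfrac13\re\la-\tfrac23(\im k)^2-2c\Big).
\end{equation}
We use three contours, all oriented upwards. The contour $\gamma_1$ consists of the two rays from $1$ in the directions $\e^{\pm2\pi i/3}$, while $\gamma_2:=2+i\R$ and $\gamma_3:=3+i\R$. On and between them, $E$ decays like $\exp(-{\rm const}\,|\la|^{3/2})$, locally uniformly in $c\in\mathbb C$.

\begin{theorem}\label{iiks}
For $c\in\R$ and $L>0$ we have $P(c,L)=\det(\Id-M)$, where $M$ is the integrable operator on $\gamma_2$ with kernel
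\begin{equation}
M(\la,\mu)=\frac{\f^\T(\la)\g(\mu)}{\la-\mu},\qquad
\f:=\begin{bmatrix}\Phi\\-1\end{bmatrix},\qquad
\g:=\frac{\omega}{2\pi i}\begin{bmatrix}1\\\Phi\end{bmatrix}.
\end{equation}
Moreover $P(c,L)>0$, and $P(\cdot,L)$ extends to an entire function.
\end{theorem}

\noindent\emph{Proof:} The integral representation of the Airy function gives
$$Q_s(x,y)=\frac1{2\pi i}\int E\,\e^{sk^2-k(x+y)}\d k,$$
where $k^2$ runs over $\gamma_2$. Hence
$$K(x,y)=\frac1{2\pi i}\int E\,\varphi_k(x)\,\e^{-ky}\d k,\qquad \varphi_k(x):=\e^{-kx}-\e^{-Lk^2}\int\Lambda(x,z)\e^{-kz}\d z .$$
For $x\ge0$ we have $\varphi_k(x)=\e^{-kx}$. For $x<0$, let $W$ be a Brownian motion with generator $\pa_x^2$ started at $x$. Stopping the martingale $\e^{-kW_s-k^2s}$ at time $L$, or at the hitting time of $0$ if this comes first, gives
$$\varphi_k(x)=\int_0^L\e^{-k^2s}\varrho(-x,s)\d s,\qquad \varrho(z,s):=\frac{z\,\e^{-z^2/4s}}{\sqrt{4\pi s^3}} .$$
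An integration by parts shows that $\int_0^\infty\e^{kz}\varrho(z,s)\d z=\Phi(\la;s)$. With $l=\sqrt\mu$ we obtain
\begin{equation}\label{pair}
\int_\R\e^{-kx}\varphi_{l}(x)\d x=\frac1{k+l}+\int_0^L\e^{-s\mu}\Phi(\la;s)\d s
=\e^{-L\mu}\,\frac{\Phi(\la)-\Phi(\mu)}{\la-\mu}.
\end{equation}
To check the second equality, note that both sides tend to $1/(k+l)$ as $L\to0$. They have the same $L$--derivative because $\pa_s\Phi(\la;s)=\la\Phi(\la;s)-(4\pi s^3)^{-1/2}$.

The integral of the modulus of the first integrand in (\ref{pair}) is at most $\exp({\rm const}\,|k|^2)$, while $E$ has cubic exponential decay in $k$. So in each term of the Fredholm series of $K$ we may integrate over the variables $x$ first. By (\ref{pair}) and $\d l=\d\mu/2l$, the result is the corresponding term of the series of $M$.

By Hadamard's inequality that series converges locally uniformly in $c\in\mathbb C$, so $P(\cdot,L)$ is entire. On $\R$ it is nonnegative, nondecreasing and tends to $1$. If it vanished at one level it would vanish on a half--line, and hence identically. \QED

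\subsection{Riemann--Hilbert problem for the persistence probability}

We write
$$U(x):=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad V(x):=\begin{bmatrix}1&0\\x&1\end{bmatrix},\qquad\sigma_3:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.$$
The subscript $+$ denotes the boundary value from the left. The jump matrix $\1-2\pi i\f\g^\T$ factorizes, and the RH problem associated with $M$ is the following.

\begin{problem}\label{RHP}
Find a $2\times2$ matrix $\Gamma(\la)$, analytic off $\gamma_2$, such that
\begin{align*}
\Gamma_+&=\Gamma_-\,U(-\Phi)V(\omega)U(\Phi)&&\text{on }\gamma_2,\\
\Gamma(\la)&=\1+\Gamma^{(1)}\la^{-1}+O(\la^{-2})&&\text{as }\la\to\infty.
\end{align*}
\end{problem}

Since $P>0$, this problem has a unique solution, and $\det\Gamma\equiv1$ (see Appendix \ref{appA}).

\begin{prop}\label{diff}
Let $\F:=\Gamma_+\f$, and let the prime denote $\pa_\la$. Then
\begin{equation}\label{diffid}
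\pa_L\log P=-\Gamma^{(1)}_{11},\qquad
\pa_c\log P=-\frac1{2\pi i}\int_{\gamma_2}\pa_c\omega\,\det(\F,\F')\d\la .
\end{equation}
\end{prop}

\noindent\emph{Proof:} By (\ref{pair}), $\pa_LM(\la,\mu)=f_1(\la)g_1(\mu)$, so the first identity is (\ref{rankone}). The level enters $M$ only through the factor $\omega(\mu)$. Thus $\pa_c\log P=-\int R(\la,\la)\,\pa_c\log\omega\d\la$, where $R$ is the resolvent kernel. From $\g=\frac\omega{2\pi i}(-f_2,f_1)^\T$ and $\det\Gamma=1$ we get $\Gamma_+^{-\T}\g=\frac\omega{2\pi i}(-F_2,F_1)^\T$. Then (\ref{res}) gives $R(\la,\la)=\frac\omega{2\pi i}\det(\F,\F')$. \QED

\section{The exact formula}

The function $\sinh\theta/k$ is entire in $\la$. Since $36\,\theta^2=\la(\la-6c)^2$, its zeros are $6c$ and the roots of the cubics
$$p_n(\la):=\la(\la-6c)^2+36\pi^2n^2,\qquad n\ge1 .$$
For real $c$ let
$$\nu(y):=\frac{y^3+6cy}{6\pi},$$
so that $y_n$ is the unique positive solution of $\nu(y)=n$. The numbers $g_n:=y_n^2+6c=6\pi n/y_n$ are positive and increasing, and
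\begin{equation}\label{factor}
p_n(\la)=(\la+y_n^2)\,(z^2-y_n^2z+y_n^2g_n),\qquad z:=\la-6c .
\end{equation}
We call $\la_n:=-y_n^2$ the \emph{left roots}. The \emph{right roots} are $\zeta_0:=6c$ and the zeros $\zeta_n^\pm$ of the quadratic factors.

If the two zeros $z$ of such a factor are not real, their real part is $y_n^2/2$. If they are real, they are positive, and each exceeds their product divided by their sum, which is $g_n$. Therefore, for every real $c$,
\begin{equation}\label{sep}
\la_n=6c-g_n\le6c-g_1,\qquad\re\zeta_n^\pm\ge6c+\min(y_1^2/2,\,g_1).
\end{equation}

Along with (\ref{kappa}) we define
\begin{align}
B(\la)&:=\lim_{N\to\infty}y_N^{-2N-1}\exp\Big(\frac{2N}3+\frac{(8c-3\la)y_N}{6\pi}\Big)\prod_{n=1}^N(\la+y_n^2),\label{B}\\
A(\la)&:=-\frac{2\sinh\theta}{k\,B(\la)},\qquad\qquad\alpha(\la):=\frac1{k\,\e^\theta B(\la)},\label{A}\\
\log C(c)&:=\lim_{N\to\infty}\left(\int_0^{y_N}\log|A(-y^2)|\,\nu'(y)\d y-\sum_{n=1}^N\log A(\la_n)\right).\label{C}
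\end{align}
Note that $A=(1-E)\alpha$. We also set $\xi(y):=\#\{n\ge1:y_n\le y\}+\frac12-\nu(y)$. The following facts are proved in Appendix \ref{appB}.

\begin{lemma}\label{prod}
Every real $c_0$ has a complex neighbourhood $\mathcal O$ in which the $y_n$ are analytic and the following statements hold uniformly.
\begin{enumerate}
\item[(i)] The limits $\kappa$ and $B$ exist and are analytic in $c$. The functions $B$ and $A$ are entire in $\la$. Their zeros are the left roots and the right roots, respectively.
\item[(ii)] $\alpha=1+\kappa/\la+o(1/\la)$ as $\la\to\infty$ with $|\arg\la|\le3\pi/4$. For real $c$,
\begin{equation}\label{xi}
\kappa=\int_0^\infty2y\,\xi(y)\d y,\qquad\log\alpha(\la)=\int_0^\infty\frac{2y\,\xi(y)}{\la+y^2}\d y
\end{equation}
as improper integrals.
\item[(iii)] $A=1+O(1/\la)$ as $\la\to\infty$ with $5\pi/12\le|\arg\la|\le\pi$. For real $c$, $A>0$ on $(-\infty,6c)$.
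\end{enumerate}
Moreover the limit (\ref{C}) exists and is real analytic in $c\in\R$.
\end{lemma}

Let $w(\la):=\la/(\la-2c)$, with $w(\zeta_0):=3/2$ also when $c=0$. For $m,n\ge1$ define
\begin{equation}\label{D}
D_{mn}:=4\,w(\la_n)A(\la_n)^2\,\e^{L\la_n}\sum_{\zeta}\frac{w(\zeta)B(\zeta)^2\,\e^{-L\zeta}}{(\zeta-\la_m)(\zeta-\la_n)},
\end{equation}
where $\zeta$ runs over the right roots. Since $p_j'=3(\la-6c)(\la-2c)$, the contribution of the pair $\zeta_j^\pm$ to a sum of this kind is
\begin{equation}\label{pairsum}
\sum_\pm w(\zeta_j^\pm)\phi(\zeta_j^\pm)=\frac1{2\pi i}\oint\frac{3\zeta(\zeta-6c)}{p_j(\zeta)}\,\phi(\zeta)\d\zeta ,
\end{equation}
with a contour that surrounds the pair and no left root. At the isolated levels where $\zeta_j^+=\zeta_j^-$ we take the right side as the definition. We can now state our main result.

\begin{theorem}\label{main}
For every $c\in\R$ and every $L>0$ the Fredholm series of $D$ converges absolutely, and
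\begin{equation}\label{mainid}
P(c,L)=C(c)\,\e^{-\kappa(c)L}\det(\Id+D).
\end{equation}
\end{theorem}

\begin{cor}\label{asy}
For every $c\in\R$ there is $\eta>0$ such that, as $L\to\infty$,
$$P(c,L)=C(c)\,\e^{-\kappa(c)L}\Big(1+b(c)\,\e^{-g_1L}+O\big(\e^{-(g_1+\eta)L}\big)\Big).$$
Here $g_1=6\pi/y_1$ and
$$b(c):=\frac{6\,y_1^2\,A(\la_1)^2B(6c)^2}{(y_1^2+2c)\,g_1^2}>0 .$$
The exponent $\kappa$ is real analytic on $\R$ and equals (\ref{FLseries}) for $c>0$. Furthermore $\kappa(0)=-(6\pi)^{2/3}\zeta_{\rm R}(-2/3)$, where $\zeta_{\rm R}$ is the Riemann zeta function, and
\begin{equation}\label{low}
\kappa(c)=\frac{8\sqrt6}{5\pi}|c|^{5/2}+3|c|+O(|c|^{-1/2}),\qquad c\to-\infty .
\end{equation}
\end{cor}

\begin{remark}
When the right roots are simple, the Cauchy--Binet formula turns (\ref{mainid}) into a series of exponentials in $L$. The rates are $\kappa+\sum_{\zeta\in J}\zeta-\sum_{\la\in I}\la$, where $I$ and $J$ are sets of left and right roots of the same finite size.
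\end{remark}

\begin{remark}
The formulas give $\kappa(0)\approx1.099$, $C(0)\approx0.73$ and $\kappa(-0.6033)\approx2.89$, close to the numerical fits in \cite{FF}. No numerical value is used in the proofs.
\end{remark}

We first prove (\ref{mainid}) for $c>1$, and then continue the identity in $c$.

\subsection{Removal of the cut}\label{cut}

Let $c>1$. Put
$$X:=\frac1{\sqrt{\pi L}}+k\,\e^{L\la}\erf(k\sqrt L),\qquad\Psi:=X-q,$$
so that $\Phi=X+q$. The function $X$ is entire in $\la$. The expansion of the complementary error function gives $\Psi=O(1/\la)$ as $\la\to\infty$, uniformly for $\re k\ge0$. Put also
$$u_0:=q\,\frac{1+E}{1-E},\qquad v_0:=\frac{E}{2q(1-E)} .$$
By (\ref{absE}), $|E|<1$ on and between the three contours. Direct multiplication shows that
\begin{equation}\label{gauss}
U(-2q)V(\omega)U(q)=\begin{bmatrix}1-E&-q(1+E)\\ \omega&1+E/2\end{bmatrix}=V(v_0)\,(1-E)^{\sigma_3}\,U(-u_0).
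\end{equation}
Define
\begin{equation}\label{S}
S:=\begin{cases}
\Gamma\,U(-X)\,A^{-\sigma_3}&\text{to the left of }\gamma_1,\\
\Gamma\,U(u_0-X)\,A^{-\sigma_3}&\text{between $\gamma_1$ and }\gamma_2,\\
\Gamma\,U(-\Psi)V(v_0)\,\alpha^{-\sigma_3}&\text{between $\gamma_2$ and }\gamma_3,\\
\Gamma\,U(-\Psi)\,\alpha^{-\sigma_3}&\text{to the right of }\gamma_3 .
\end{cases}
\end{equation}
By (\ref{sep}), $A$ has no zeros in $\re\la<6c$, and $\alpha$ has neither zeros nor poles off $(-\infty,0]$. So $S$ is analytic in each of the four regions, including along the negative axis.

By (\ref{gauss}) and $A=(1-E)\alpha$, there is no jump on $\gamma_2$. The remaining jumps are
\begin{equation}\label{Sjump}
\begin{aligned}
S_+&=S_-U(-u)\quad\text{on }\gamma_1,&\qquad u&:=A^2u_0,\\
S_+&=S_-V(v)\quad\text{on }\gamma_3,&\qquad v&:=\alpha^{-2}v_0 .
\end{aligned}
\end{equation}
Both $u$ and $v$ decay at least exponentially along their contours. In the first region $X=\Psi+q=O(1/\la)$. In the second, $u_0-X=2qE/(1-E)-\Psi=O(1/\la)$. Together with Lemma \ref{prod}, this gives $S\to\1$ at infinity in all four regions. The last line of (\ref{S}) shows that the coefficient $S^{(1)}$ of $\la^{-1}$ satisfies
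\begin{equation}\label{coef}
\Gamma^{(1)}_{11}=\kappa+S^{(1)}_{11}.
\end{equation}

Now (\ref{Sjump}) is the RH problem of the integrable kernel $\mathcal N$ on $\gamma_1\cup\gamma_3$ with vectors
$$\tilde\f=\begin{bmatrix}\e^{L\la}\chi_{\gamma_1}\\\chi_{\gamma_3}\end{bmatrix},\qquad
\tilde\g=\frac1{2\pi i}\begin{bmatrix}-v\,\chi_{\gamma_3}\\u\,\e^{-L\la}\chi_{\gamma_1}\end{bmatrix}.$$
Since $S$ exists, $\det(\Id-\mathcal N)\ne0$. The functions $u\,\e^{-L\la}$ and $v\,\e^{L\la}$ do not depend on $L$, so $\pa_L\mathcal N(\la,\mu)=\tilde f_1(\la)\tilde g_1(\mu)$. By (\ref{rankone}), $\pa_L\log\det(\Id-\mathcal N)=-S^{(1)}_{11}$. Comparing with (\ref{diffid}) and (\ref{coef}), we find
\begin{equation}\label{C0}
P(c,L)=C_0(c)\,\e^{-\kappa L}\det(\Id-\mathcal N),
\end{equation}
with $C_0$ independent of $L$.

The operator $\mathcal N$ has zero diagonal blocks. Its determinant is therefore that of the product of the other two blocks, which is conjugate to the kernel
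\begin{equation}\label{H}
\frac{u(\mu)}{2\pi i}H(\la,\mu)\quad\text{on }\gamma_1,\qquad H(\la,\mu):=\frac1{2\pi i}\int_{\gamma_3}\frac{v(\zeta)\d\zeta}{(\zeta-\la)(\zeta-\mu)} .
\end{equation}
The key point is that
$$u=-A^2\e^{L\la}\,k\coth\theta$$
is even in $k$, and so is meromorphic in $\la$. Its only poles to the left of $\gamma_1$ are the $\la_n$. Since $\pa_\la\theta=(\la-2c)/4k$, the residues are $-4w(\la_n)A(\la_n)^2\e^{L\la_n}$. Likewise, the poles of $v$ to the right of $\gamma_3$ are the right roots, which are simple for $c>1$. At each of them $E=1$ and $\alpha^{-2}=\zeta B(\zeta)^2$, so the residue is $-w(\zeta)B(\zeta)^2\e^{-L\zeta}$.

We close the contours along the curves $|\theta|=\pi(N+\frac12)$. On these curves $\coth\theta$ and $E/(1-E)$ are bounded, so by Lemma \ref{prod} their contribution vanishes as $N\to\infty$. Closing $\gamma_3$ to the right shows that $H(\la_m,\la_n)$ is the sum over $\zeta$ in (\ref{D}). The function $H$ is analytic and bounded for $\re\la,\re\mu\le1$. So we may close $\gamma_1$ to the left in each variable of the Fredholm series of (\ref{H}). The outcome is
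\begin{equation}\label{ND}
\det(\Id-\mathcal N)=\det(\Id+D).
\end{equation}

\subsection{The constant}\label{const}

We keep $c>1$ and show that $C_0=C$. Put $\ell:=\log(1-E)$, $\ell_+:=\log A$ and $\ell_-:=\log\alpha$, with the branches that vanish at infinity. Then $\ell=\ell_+-\ell_-$ on $\gamma_2$. Hence, on the left and on the right of $\gamma_2$ respectively,
\begin{equation}\label{cauchy}
\ell_\pm(\la)=\frac1{2\pi i}\int_{\gamma_2}\frac{\ell(\mu)\d\mu}{\mu-\la},\qquad\text{and so}\qquad\kappa=-\frac1{2\pi i}\int_{\gamma_2}\ell\d\la .
\end{equation}

The second line of (\ref{S}) gives $\F=S\F_0$ on $\gamma_2$, where $\F_0:=(2q\alpha,\,-1/A)^\T$. We compute
$$\det(\F_0,\F_0')=\frac{2q}{1-E}\Big(L+\frac1{2\la}+\ell_+'+\ell_-'\Big).$$
The matrix $\hat S:=\e^{-L\sigma_3}S\e^{L\sigma_3}$ has jumps $U(-\e^{-2L}u)$ and $V(\e^{2L}v)$. These differ from $\1$ by $O(\e^{-L})$ in $L^1\cap L^\infty$ as $L\to\infty$. The small norm theorem \cite{DZ} gives $\hat S=\1+O(\e^{-L})$ and $\hat S'=O(\e^{-L})$ on $\gamma_2$.

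On $\gamma_2$ we also have $\hat\F_0:=\e^{-L\sigma_3}\F_0=O(\e^L|k|)$ and $\pa_c\omega=O(\e^{-2L}|E|)$. Moreover
$$\det(\F,\F')-\det(\F_0,\F_0')=\det(\hat\F_0,\hat S^{-1}\hat S'\hat\F_0).$$
Thus (\ref{diffid}) becomes, locally uniformly in $c>1$,
\begin{equation}\label{dc}
\pa_c\log P=\frac1{2\pi i}\int_{\gamma_2}\pa_c\ell\,\Big(L+\frac1{2\la}+\ell_+'+\ell_-'\Big)\d\la+O(\e^{-L}).
\end{equation}
The integrals of $\pa_c\ell_+\,\ell_+'$, $\pa_c\ell_-\,\ell_-'$ and $\pa_c\ell_-/\la$ vanish by Cauchy's theorem. After an integration by parts, the main term of (\ref{dc}) is $\pa_c(-\kappa L+Z)$, where
$$Z(c):=\frac1{2\pi i}\int_{\gamma_2}\ell_+\Big(\ell_-'+\frac1{2\la}\Big)\d\la .$$
By (\ref{H}), $\det(\Id-\mathcal N)\to1$ as $L\to\infty$. Integrating (\ref{dc}) between two levels and comparing with (\ref{C0}), we see that $C_0\e^{-Z}$ does not depend on $c$.

Now fix $L$ and let $c\to+\infty$. By (\ref{absE}), $E$ tends to zero on and between the three contours, uniformly and with any polynomial weight. By (\ref{cauchy}), $\kappa$ and $Z$ tend to zero, and $A$ and $\alpha^{-1}$ remain bounded on $\gamma_1$ and $\gamma_3$ respectively. So $u$ stays bounded in $L^1(\gamma_1)$ while $v\to0$ in $L^1(\gamma_3)$, and $\det(\Id-\mathcal N)\to1$. Since $P\to1$ as well, $C_0=\e^Z$.

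Finally we insert (\ref{xi}) into $Z$. For $c>0$ we have $|\xi|\le\frac12$, so the integral for $\ell_-'$ converges absolutely. Closing $\gamma_2$ to the left gives
$$Z=\tfrac12\ell_+(0)+\int_0^\infty\xi(y)\,\frac{\rm d}{{\rm d}y}\ell_+(-y^2)\d y .$$
We integrate by parts, using $\xi(0)=\frac12$ and ${\rm d}\xi=\sum_n\delta_{y_n}-\nu'(y)\d y$. The result is (\ref{C}). With (\ref{C0}) and (\ref{ND}), this proves (\ref{mainid}) for $c>1$.

\subsection{Continuation to all levels}

\noindent\emph{Proof of Theorem \ref{main}:} Fix $L>0$ and a real $c_0$, and let $\mathcal O$ be a small complex neighbourhood of $c_0$. By (\ref{factor}), uniformly in $\mathcal O$ as $n\to\infty$,
$$\la_n\sim-(6\pi n)^{2/3},\qquad\zeta_n^\pm\sim\e^{\pm i\pi/3}(6\pi n)^{2/3}.$$
By (\ref{sep}) and continuity, the left roots stay a positive distance away from the right roots. They also stay away from $2c$, since $y_n^2+2c=(2y_n^2+g_n)/3>0$ at $c_0$. Lemma \ref{prod} shows that the numbers $w(\la_n)A(\la_n)^2$ are bounded. So are the numbers $w(\zeta)B(\zeta)^2=\alpha(\zeta)^{-2}/(\zeta-2c)$, for $\zeta=\zeta_j^\pm$ with $j$ large.

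Each of the finitely many remaining pairs is represented by (\ref{pairsum}) with a contour independent of $c\in\mathcal O$. Its contribution is therefore analytic in $c$, even if the two roots collide. The term of $\zeta_0$ is analytic too. It follows that $D_{mn}$ is analytic in $\mathcal O$ and that
$$|D_{mn}|\le{\rm const}\cdot\e^{L\re\la_n}$$
uniformly in $m$, $n$ and $c$. By Hadamard's inequality the Fredholm series of $D$ converges absolutely and uniformly.

Thus $\det(\Id+D)$ is real analytic on $\R$. So are $P(\cdot,L)$, $\kappa$ and $C$, by Theorem \ref{iiks} and Lemma \ref{prod}. The two sides of (\ref{mainid}) agree for $c>1$, and hence for all real $c$. \QED

\noindent\emph{Proof of Corollary \ref{asy}:} Fix $c\in\R$. By (\ref{sep}) the contours in (\ref{pairsum}) can be placed in a half--plane $\re\zeta\ge6c+\eta$ with $\eta>0$. For $L\ge1$ the bounds just used give, uniformly in $m$ and $n$,
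$$D_{mn}=\e^{-g_nL}\left(\frac{6\,w(\la_n)A(\la_n)^2B(6c)^2}{g_mg_n}+O(\e^{-\eta L})\right).$$
By Hadamard's inequality, $\det(\Id+D)=1+\sum_nD_{nn}+O(\e^{-2g_1L})$. The expansion follows after decreasing $\eta$ if necessary. The numbers $A(\la_1)$ and $B(6c)$ are real and nonzero, so $b(c)>0$.

For $c>1$ we expand $\ell=-\sum_mE^m/m$ in (\ref{cauchy}) and use
$$\frac1{2\pi i}\int_{\gamma_2}E^m\d\la=-2m^{-2/3}\Ai'(2m^{2/3}c).$$
This gives (\ref{FLseries}), and the equality extends to $c>0$ by analyticity. At $c=0$ we have $y_n^2=(6\pi n)^{2/3}$, and (\ref{kappa}) is the Euler--Maclaurin formula for $\zeta_{\rm R}(-2/3)$.

For $c<0$ we split the first integral in (\ref{xi}) at $y_0:=\sqrt{6|c|}$, where $\nu$ vanishes. The part over $(0,y_0)$ equals $y_0^2/2+2y_0^5/(45\pi)$, which gives the two main terms of (\ref{low}). Beyond $y_0$ we use $\nu$ as the variable. There $\pa_\nu y^2=4\pi y/(y^2+2c)$ decreases to zero. By (\ref{EM}) the remaining part is bounded by its value at $y_0$, which is $O(|c|^{-1/2})$. \QED

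\appendix

\section{Integrable kernels}\label{appA}

We recall the facts we use from \cite{IIKS}; see also \cite{De}. Let
$$\mathcal K(\la,\mu)=\frac{\f^\T(\la)\g(\mu)}{\la-\mu},\qquad\f^\T(\la)\g(\la)=0,$$
be a kernel on an oriented contour. Replacing $(\f,\g)$ by $(h\f,\g/h)$, with $h$ a scalar function, conjugates the kernel. It changes neither the Fredholm series nor the matrix $\f\g^\T$. In both our applications $h$ can be chosen, locally independently of the parameters, so that the two vectors are smooth on each line or ray and decay exponentially. The operator is then trace class.

The determinant $\det(\Id-\mathcal K)$ is nonzero if and only if the problem
$$\Gamma_+=\Gamma_-(\1-2\pi i\f\g^\T),\qquad\Gamma(\infty)=\1,$$
has a solution. The solution is then unique, has determinant one, and is given by
$$\Gamma(\la)=\1-\int\frac{\F(\mu)\g^\T(\mu)}{\mu-\la}\d\mu,\qquad\F:=(\Id-\mathcal K)^{-1}\f=\Gamma_\pm\f .$$
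The resolvent $R=(\Id-\mathcal K)^{-1}\mathcal K$ has kernel
\begin{equation}\label{res}
R(\la,\mu)=\frac{\F^\T(\la)\,\Gamma_\pm^{-\T}(\mu)\g(\mu)}{\la-\mu}.
\end{equation}
The coefficient of $\la^{-1}$ in $\Gamma$ is $\Gamma^{(1)}=\int\F\g^\T\d\mu$. Hence, if the derivative of the kernel in a parameter is $\pa\mathcal K(\la,\mu)=f_1(\la)g_1(\mu)$, then
\begin{equation}\label{rankone}
\pa\log\det(\Id-\mathcal K)=-{\rm Tr}\big((\Id-\mathcal K)^{-1}\pa\mathcal K\big)=-\int F_1g_1\d\mu=-\Gamma^{(1)}_{11}.
\end{equation}

\section{The regularized products}\label{appB}

We prove Lemma \ref{prod}. For $\nu\ge1$ let $y(\nu)$ be the positive root of $y^3+6cy=6\pi\nu$. It is a simple root. It therefore continues analytically to a neighbourhood $\mathcal O$ of $c_0$ that does not depend on $\nu$, and uniformly there
$$y^2=(6\pi\nu)^{2/3}+O(1),\qquad\pa_\nu y^2=O(\nu^{-1/3}),\qquad\pa^2_\nu y^2=O(\nu^{-4/3}).$$
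For real $c$ and $y\ge y_1$ we have $\xi=\frac12-\{\nu\}$, where $\{\nu\}$ is the fractional part. For complex $c$, an integral against $\xi$ means the integral against $\frac12-\nu(y)$ over the segment $[0,y_1]$, plus the integral against $\frac12-\{\nu\}$ over $\nu\ge1$.

The primitive $\frac12\{\nu\}(1-\{\nu\})$ of $\frac12-\{\nu\}$ vanishes at the integers. So for integers $J<N$
\begin{equation}\label{EM}
\left|\int_J^N\big(\tfrac12-\{\nu\}\big)\phi'(\nu)\d\nu\right|\le\frac18\int_J^N|\phi''(\nu)|\d\nu .
\end{equation}

\emph{(i)} The expression under the limit in (\ref{kappa}) equals $\int_0^{y_N}2y\,\xi\d y$. By (\ref{EM}) with $\phi=y^2$, it converges uniformly in $\mathcal O$.

Let $B_N$ be the expression under the limit in (\ref{B}). For real $c$ and $\la\notin(-\infty,0]$, elementary integration gives
\begin{gather}
\log B_N=-\log k-\theta-\int_0^{y_N}\frac{2y\,\xi(y)}{\la+y^2}\d y+\varepsilon_N,\label{BN}\\
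\varepsilon_N:=\Big(N+\frac12\Big)\log\Big(1+\frac\la{y_N^2}\Big)-\frac{\la y_N}{6\pi}+\frac{2\theta}\pi\arctan\frac k{y_N}.\nonumber
\end{gather}
For $(\la,c)$ in a bounded set and $N$ large, $\varepsilon_N$ is analytic in both variables and is $O(1/y_N)$. Hence, for $J$ and $N$ large,
$$\log\frac{B_N}{B_J}=\varepsilon_N-\varepsilon_J-\int_J^N\big(\tfrac12-\{\nu\}\big)\phi'(\nu)\d\nu,\qquad\phi:=\log(\la+y(\nu)^2).$$
This identity continues to all bounded $\la$ and to $c\in\mathcal O$. Here $\phi''=O(\nu^{-2})$, so by (\ref{EM}) $B_N$ converges locally uniformly. The limit has simple zeros at the $\la_n$ and no others. It follows that $A$ is analytic in $(\la,c)$ and that its zeros are the right roots.

Each $B_N$ is the exponential of an affine function of $\la$ times a partial product of the convergent canonical product $\prod_n(1-\la/\la_n)\e^{\la/\la_n}$. So $B$ has order $3/2$. Being an entire quotient of functions of order $3/2$, $A$ has order at most $3/2$.

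\emph{(ii)} Letting $N\to\infty$ in (\ref{BN}) gives the second formula in (\ref{xi}). For large $\la$ with $|\arg\la|\le3\pi/4$ it continues to $c\in\mathcal O$, and $|\la+y^2|$ is comparable to $|\la|+\nu^{2/3}$. Therefore
$$\la\phi''=\frac{\la\,\pa_\nu^2y^2}{\la+y^2}-\frac{\la\,(\pa_\nu y^2)^2}{(\la+y^2)^2}\longrightarrow\pa_\nu^2y^2\qquad\text{in }L^1(1,\infty)$$
as $\la\to\infty$, uniformly in $\mathcal O$. By (\ref{EM}), $\la\log\alpha\to\kappa$.

\emph{(iii)} For $5\pi/12\le|\arg\la|\le3\pi/4$ the function $E$ is exponentially small, and the claim follows from $A=(1-E)\alpha$. In particular $\la(A-1)$ is bounded, uniformly in $c$, on the two rays $\arg\la=\pm3\pi/4$. These rays bound a sector of opening $\pi/2$ around the negative axis, and the order of $A$ is less than $2$. By the Phragm\'en--Lindel\"of theorem the same bound holds inside the sector. For real $c$, the function $A$ is real and has no zeros on $(-\infty,6c)$, and it tends to $1$ at $-\infty$. So it is positive there.

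\emph{The constant.} Let $a(y):=A(-y^2)$ and $\phi(\nu):=\log a(y(\nu))$. By (\ref{sep}) and (iii), after shrinking $\mathcal O$, the function $\phi$ is analytic in $c$ for all $\nu\ge1$. Moreover $\phi\to0$, and Cauchy's estimates give $\phi''=O(\nu^{-2})$. So the limit (\ref{C}) exists and equals
$$\int_0^{y_1}\log|a|\,\nu'\d y-\frac{\phi(1)}2+\int_1^\infty\big(\tfrac12-\{\nu\}\big)\phi'(\nu)\d\nu .$$
The last two terms are analytic in $c$ by (\ref{EM}). Since $a$ is even and $\nu$ is odd, an integration by parts shows that the first term equals
$$\phi(1)-\frac12\,{\rm p.v.}\!\int_{-y_1}^{y_1}\nu(y)\,\frac{a'(y)}{a(y)}\d y .$$
At $k=iy$ we have $\theta=-i\pi\nu(y)$, so $\nu$ is an integer at every zero of $a$. All residues of the integrand are therefore real. Consequently the principal value is the real part of the integral along any path from $-y_1$ to $y_1$ that avoids the zeros of $a$. For $c$ near $c_0$ this path can be kept fixed away from its endpoints, and then the integral is analytic in $c$. Its real part is real analytic, and hence so is $\log C$. \QED

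\begin{thebibliography}{99}

\bibitem{BL} J. Baik and Z. Liu. Fluctuations of TASEP on a ring in relaxation time scale. \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem{BC} M. Bertola and M. Cafasso. Riemann--Hilbert approach to multi--time processes; the Airy and the Pearcey case. \emph{Physica D} 241 (2012). arXiv:1104.4940.

\bibitem{BFPS} A. Borodin, P. L. Ferrari, M. Pr\"ahofer and T. Sasamoto. Fluctuation properties of the TASEP with periodic initial configuration. \emph{J. Stat. Phys.} 129 (2007).

\bibitem{BO} A. Borodin and A. Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000).

\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr. Persistence and first-passage properties in nonequilibrium systems. \emph{Adv. Phys.} 62 (2013).

\bibitem{CP} L. Chen and F. Pu. Gumbel fluctuations of the maximum of the Airy$_1$ process. arXiv:2611.23658.

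\bibitem{De} P. Deift. Integrable operators. \emph{Amer. Math. Soc. Transl. Ser. 2} 189 (1999).

\bibitem{DZ} P. Deift and X. Zhou. A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation. \emph{Ann. of Math.} 137 (1993).

\bibitem{FF} P. L. Ferrari and R. Frings. On the spatial persistence for Airy processes. \emph{J. Stat. Mech.} (2013). arXiv:1209.6341.

\bibitem{FL} P. L. Ferrari and M. Liu. Exact decay of the persistence probability in the Airy$_1$ process. arXiv:2402.10661.

\bibitem{GC} J. S. Geronimo and K. M. Case. Scattering theory and polynomials orthogonal on the unit circle. \emph{J. Math. Phys.} 20 (1979).

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov. Differential equations for quantum correlation functions. \emph{Internat. J. Modern Phys. B} 4 (1990).

\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras. Riemann--Hilbert approach to a generalised sine kernel and applications. \emph{Comm. Math. Phys.} 291 (2009).

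\bibitem{Pr} S. Prolhac. Comment on the paper ``Exact decay of the persistence probability in the Airy$_1$ process'' by Ferrari and Liu. arXiv:2412.09660.

\bibitem{QR} J. Quastel and D. Remenik. Local behavior and hitting probabilities of the Airy$_1$ process. \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{Sa} T. Sasamoto. Spatial correlations of the 1D KPZ surface on a flat substrate. \emph{J. Phys. A} 38 (2005).

\bibitem{Sl} N. A. Slavnov. Integral operators with the generalized sine kernel on the real axis. \emph{Theoret. and Math. Phys.} 165 (2010).

\bibitem{TS} K. A. Takeuchi and M. Sano. Evidence for geometry-dependent universal fluctuations of the Kardar--Parisi--Zhang interfaces in liquid-crystal turbulence. \emph{J. Stat. Phys.} 147 (2012).

\end{thebibliography}

\end{document}
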